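\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\tr}{\mathrm{t}}
\allowdisplaybreaks

\title{Boussinesq and NLS type simplex maps beyond associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konstantinou-Rizos and Kutuzova obtained a Boussinesq type Yang--Baxter map and a
nonlinear Schr\"odinger (NLS) type tetrahedron map on associative division rings.
We extend both results and find their limits. The Boussinesq map is a Yang--Baxter
map on every alternative algebra, in particular on the octonions, and for division
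algebras this condition is necessary. The NLS result is the $A_3$ case of a
factorisation theorem which we prove for groups graded by any finite root system.
On the octonions the NLS map is birational and violates the tetrahedron equation,
but together with an explicit boundary map it solves the 3D reflection equation.
\end{abstract}

\begin{quotation}
\noindent{\bf PACS numbers:} 02.30.Ik, 02.10.Hh.

\noindent{\bf Mathematics Subject Classification 2020:} 16T25, 17D05, 39A36, 20G41.

\noindent{\bf Keywords:} Yang--Baxter maps, tetrahedron maps, 3D reflection equation,
lattice Boussinesq system, alternative algebras, root graded groups.
\end{quotation}

\section{Introduction}
Yang--Baxter (2-simplex) and tetrahedron (3-simplex) maps express the consistency of
integrable lattice equations. Maps of Boussinesq type \cite{PT,KR20a} belong to the
lattice Gelfand--Dikii hierarchy \cite{NPCQ}, and maps of NLS type \cite{KR20b} come
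from a Darboux matrix. In the presence of a boundary, the tetrahedron equation is
accompanied by the 3D reflection equation \cite{IK}. Birational solutions of the latter
have been obtained from Lusztig's transition maps \cite{KO} and by folding tetrahedron
maps \cite{Yo}.

Many simplex maps have versions with noncommuting variables
\cite{Kor,Do,DK,Kas,KR22}. In particular, Konstantinou-Rizos and Kutuzova \cite{KK}
proved the Yang--Baxter equation for a Boussinesq type map, and the tetrahedron equation
for an NLS type map, on a division ring with central parameters. Further NLS type maps
and systems appear in \cite{KR25,KR26}. In all these works multiplication is
associative, as the comparison of products of Lax matrices requires. Integrable PDEs,
by contrast, are known to have nonassociative extensions \cite{Sv}.

Simplex maps are also related to factorisation in groups. Birational factorisations
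along reduced words are known for complex reductive groups \cite{FZ,Pi} and for matrices
over division rings \cite{BR}, and related noncommutative coordinates are developed in
\cite{GW,GKNW}. The closest to our construction is Pickrell's root subgroup
factorisation \cite{Pi}. We are also guided by a classical fact about root graded groups
\cite{Fa,Wi}: types $A_2$ and $C_3$ admit octonion coordinates, whereas type $A_3$
forces associativity.

In this paper we remove the division and associativity hypotheses from the two theorems
of \cite{KK} wherever this is possible, and we extend the second theorem to all root
systems. The main results are the following.
\begin{itemize}
\item The Boussinesq map is a Yang--Baxter map on every alternative algebra
(Theorem \ref{suff}).
\item On a division algebra over a field with at least four elements, the
Gelfand--Dikii map of order $N$ is a Yang--Baxter map if and only if the algebra is
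alternative ($N=3$) or associative ($N\ge4$) (Theorems \ref{suff} and \ref{nec}).
\item NLS type maps exist in every root graded group with unique Gauss decompositions.
They satisfy all Zamolodchikov relations, and their domains are determined exactly
(Theorem \ref{main}).
\item The NLS map is a tetrahedron map on every associative algebra, also with
commuting noncentral parameters, and associativity is necessary (Theorem \ref{tet}).
\item The octonionic NLS map and an explicit boundary map solve the 3D reflection
equation (Theorem \ref{refl}). Since the bulk map is not a tetrahedron map, the
folding construction of \cite{Yo} does not apply to it.
\end{itemize}

Section 2 fixes notation and recalls the equations. Section 3 treats the Boussinesq map
by a direct argument without Lax matrices. Section 4 contains the factorisation theorem
and its applications to the NLS map. Section 5 lists some open problems.

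\section{Preliminaries}
\subsection{Notation}
\begin{itemize}
\item $\A$ is a unital algebra over a field $k$, not necessarily associative. An element
$x$ is invertible if $xx^{-1}=x^{-1}x=1$ for some $x^{-1}$. We call $\A$ a
\emph{division algebra} if it has no zero divisors and all its nonzero elements are
invertible.
\item $\A$ is \emph{alternative} if $x(xy)=x^2y$ and $(yx)x=yx^2$ for all $x,y$. In
that case \cite[Ch.~III]{Sch} any two elements generate an associative subalgebra
(Artin's theorem), and for invertible $x,y$ and arbitrary $z$,
\begin{equation}\label{IP}
x^{-1}(xz)=z=(zx)x^{-1},\qquad (xy)^{-1}=y^{-1}x^{-1}.
\end{equation}
\item $\Oc$ is an octonion algebra. It is alternative, with conjugation
$x\mapsto\bar x$, trace $\tr(x)=x+\bar x\in k$ and multiplicative norm
$\nn(x)=x\bar x\in k$. It satisfies $(zx)\bar x=\nn(x)z$.
\item Upper indices on a map show the factors of a Cartesian product on which it acts.
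Our maps are partially defined, and an equation between them is required to hold
wherever both sides are defined.
\end{itemize}

\subsection{Yang--Baxter, tetrahedron and 3D reflection equations}
The parametric Yang--Baxter equation and the tetrahedron equation are
\begin{gather}
Y^{12}_{a,b}\,Y^{13}_{a,c}\,Y^{23}_{b,c}=Y^{23}_{b,c}\,Y^{13}_{a,c}\,Y^{12}_{a,b},
\label{YB}\\
T^{123}\,T^{145}\,T^{246}\,T^{356}=T^{356}\,T^{246}\,T^{145}\,T^{123}.\label{TE}
\end{gather}
In \eqref{TE} each of the six factors may carry its own parameter. The 3D reflection
equation involves a second map $B$, of four arguments:
\begin{equation}\label{RE}
T^{124}B^{1357}T^{168}T^{25\bar8}B^{2369}B^{4789}T^{4\bar5\bar6}
=T^{4\bar5\bar6}B^{4789}B^{2369}T^{25\bar8}T^{168}B^{1357}T^{124}.
\end{equation}
A bar on an index means that the variables in that factor are conjugated before and
after the map is applied. For scalar variables the bars have no effect, and \eqref{RE}
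is the equation of Isaev and Kulish up to the labelling of factors and arguments
\cite{IK,KO,Ku}.

\section{Boussinesq type 2-simplex maps}
\subsection{The maps and their Yang--Baxter conditions}
Let $N=n+1\ge3$. The variables are pairs $(\ell,p)\in\A^n\times\A^n$. For every such
pair we put $\ell_{n+1}=-1$ and $p_0=1$, and we write
$\ell^+=(\ell_2,\dots,\ell_{n+1})$ and $p^-=(p_0,\dots,p_{n-1})$. For $a,b\in k$ define
\begin{equation}\label{GD}
\begin{gathered}
Y_{a,b}\big((\ell,p),(m,q)\big)=\big((m-\delta\ell^+,\,q),\ (\ell,\,p+q^-\delta)\big),\\
\delta=(a-b)\langle\ell,q\rangle^{-1},\qquad
\langle\ell,q\rangle=-\sum_{j=0}^n\ell_{j+1}q_j .
\end{gathered}
\end{equation}
Every product has two factors, so no bracketing has to be chosen. The map is invertible,
because $\delta$ can be read off from the image. We call it the \emph{Gelfand--Dikii map
of order $N$}. For $N=3$, with $(\ell,p)=(x_1,\dots,x_4)$ and $(m,q)=(y_1,\dots,y_4)$,
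it is the Boussinesq map of \cite{KK}:
\begin{equation}\label{BSQ}
\begin{gathered}
u=(y_1-\delta x_2,\ y_2+\delta,\ y_3,\ y_4),\qquad
v=(x_1,\ x_2,\ x_3+\delta,\ x_4+y_3\delta),\\
\delta=(a-b)(y_4-x_1-x_2y_3)^{-1}.
\end{gathered}
\end{equation}

Consider \eqref{YB} at a point $((\ell,p),(m,q),(e,r))$. Put $\alpha=a-b$, $\beta=b-c$,
$\gamma=\alpha+\beta$ and $w=\sum_{j=0}^{n-1}\ell_{j+2}r_j$, and let
\begin{equation}\label{six}
\begin{aligned}
P&=\langle\ell,q\rangle,& R&=S+\alpha P^{-1}w,& P'&=P-\gamma wR^{-1},\\
S&=\langle m,r\rangle,& Q&=P-\beta wS^{-1},& S'&=S+\gamma Q^{-1}w.
\end{aligned}
\end{equation}

\begin{lemma}\label{red}
Let $\A$ be an alternative algebra or a division algebra. Suppose that $N=3$, or that
$\A$ is associative, or that $r_1=\dots=r_{n-1}=0$. Then both sides of \eqref{YB} are
defined exactly when the six elements \eqref{six} are invertible. They are equal exactly
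when
\begin{subequations}
\begin{align}
\gamma Q^{-1}&=\alpha P^{-1}+\beta P'^{-1},\label{E1}\\
\gamma R^{-1}&=\beta S^{-1}+\alpha S'^{-1},\label{E2}\\
\alpha\gamma\,R^{-1}(P^{-1}\ell_i)&=\alpha\gamma\,S'^{-1}(Q^{-1}\ell_i),
&&3\le i\le n+1,\label{E3}\\
\beta\gamma\,(r_iR^{-1})P'^{-1}&=\beta\gamma\,(r_iS^{-1})Q^{-1},
&&0\le i\le n-2.\label{E4}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Under each of the three hypotheses we have, for all $d\in\A$,
\[
\langle m-d\ell^+,r\rangle=S+\sum_{j=0}^{n-1}(d\ell_{j+2})r_j=S+dw,\qquad
\langle\ell,q+r^-d\rangle=P-\sum_{j=0}^{n-1}\ell_{j+2}(r_jd)=P-wd.
\]
For $N=3$ this holds because each term contains $r_0=1$ or $\ell_3=-1$.

Hence the successive values of $\delta$ on the right-hand side of \eqref{YB} are
$\delta_1=\alpha P^{-1}$, $\delta_2=\gamma R^{-1}$ and $\delta_3=\beta P'^{-1}$. With
$m'=m-\delta_1\ell^+$ and $q'=q+r^-\delta_2$, the result is
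\[
(e-\delta_2m'^+,\ r),\qquad (m'-\delta_3\ell^+,\ q'),\qquad
(\ell,\ p+q^-\delta_1+q'^-\delta_3).
\]
On the left-hand side the values are $\epsilon_1=\beta S^{-1}$,
$\epsilon_2=\gamma Q^{-1}$ and $\epsilon_3=\alpha S'^{-1}$. With
$\tilde m=m-\epsilon_2\ell^+$ and $\tilde q=q+r^-\epsilon_1$, the result is
\[
(e-\epsilon_1m^+-\epsilon_3\tilde m^+,\ r),\qquad
(\tilde m,\ \tilde q+r^-\epsilon_3),\qquad(\ell,\ p+\tilde q^-\epsilon_2).
\]
The middle pairs agree if and only if $\epsilon_2=\delta_1+\delta_3$ and
$\delta_2=\epsilon_1+\epsilon_3$, which are \eqref{E1} and \eqref{E2}. Given these,
equality of the first pairs is \eqref{E3}, and equality of the last pairs is \eqref{E4}.
\end{proof}

\subsection{Yang--Baxter property on alternative algebras}
\begin{theorem}\label{suff}
The Boussinesq map \eqref{BSQ} is a Yang--Baxter map on every alternative algebra.
For $N\ge4$, map \eqref{GD} is a Yang--Baxter map on every associative algebra.
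\end{theorem}

\begin{proof}
Put $E=PS+\alpha w$ and $F=PS-\beta w$. By \eqref{IP} and \eqref{six},
\begin{equation}\label{EF}
PR=E,\qquad QS=F,\qquad QS'=F+\gamma w=E,\qquad P'R=E-\gamma w=F.
\end{equation}
Thus $E$ and $F$ are invertible, $R^{-1}P^{-1}=S'^{-1}Q^{-1}$ and
$R^{-1}P'^{-1}=S^{-1}Q^{-1}$. This gives \eqref{E3} and \eqref{E4} when $\A$ is
associative. It also gives them when $N=3$, since then only $\ell_3=-1$ and $r_0=1$
occur. By \eqref{IP} and \eqref{EF},
\begin{align*}
(\alpha P^{-1}+\beta P'^{-1})F&=\alpha(S-\beta P^{-1}w)+\beta R=\gamma S=\gamma Q^{-1}F,\\
E(\beta S^{-1}+\alpha S'^{-1})&=\beta(P+\alpha wS^{-1})+\alpha Q=\gamma P=\gamma ER^{-1}.
\end{align*}
Cancelling $F$ and $E$ proves \eqref{E1} and \eqref{E2}.
\end{proof}

For division algebras these hypotheses cannot be weakened.

\begin{theorem}\label{nec}
Let $\A$ be a division algebra over a field $k$ with at least four elements. Suppose that
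\eqref{GD} satisfies \eqref{YB} for all $a,b,c\in k$. Then $\A$ is alternative, and if
$N\ge4$ it is associative.
\end{theorem}

\begin{proof}
We use Lemma \ref{red} with $r_1=\dots=r_{n-1}=0$. Then $w=\ell_2$, and $P,S,w$ can be
prescribed independently by choosing $\ell_1,m_1,\ell_2$. If $N\ge4$, then $\ell_3$ is
also free.

\emph{Step 1.} We prove that, for nonzero $s$ and $z$,
\begin{equation}\label{WIP}
s(zs)^{-1}=z^{-1},\qquad (zs)^{-1}z=s^{-1}.
\end{equation}
In loop theory this is called the weak inverse property \cite{Os}. The second identity
follows from the first on replacing $(s,z)$ by $((zs)^{-1},s)$. The first is clear if
$z\in ks^{-1}$. Otherwise put $\alpha=1$ and $P=(z-s^{-1})^{-1}$, so that $P\notin ks$
and $P\notin kz^{-1}$. We make two choices of $(S,w)$, both of which give $Q=P-\beta s$:
\[
\begin{array}{llll}
(S,w)=(s^{-1},1):& R=z,& S'=s^{-1}+\gamma Q^{-1},& P'=P-\gamma z^{-1};\\[2pt]
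(S,w)=(1,s):& R=zs,& S'=(s^{-1}+\gamma Q^{-1})s,& P'=P-\gamma s(zs)^{-1}.
\end{array}
\]
Since $Q\notin ks$, the element $Q$ and both values of $S'$ are nonzero. The first $P'$
is nonzero, and the second vanishes for at most one $\gamma$. Choose $\gamma\ne0,1$
different from that value. Then $\beta\neq0$, so \eqref{E1} forces the two values of
$P'$ to coincide. This proves \eqref{WIP}.

\emph{Step 2.} Let $x\ne y$ be nonzero and put $d=y-x$. By \eqref{WIP},
$(dy^{-1})^{-1}d=y$ and $(dx^{-1})^{-1}d=x$. Subtracting and cancelling $d$ gives
\[
(dy^{-1})^{-1}=1+(dx^{-1})^{-1}.
\]
The right-hand side does not change if $(x,y)$ is replaced by $(1,yx^{-1})$. Hence
neither does $dy^{-1}=1-xy^{-1}$, that is, $xy^{-1}=(yx^{-1})^{-1}$. This also holds for
$x=y$. Now \eqref{WIP} reads $s(s^{-1}z^{-1})=z^{-1}$ and $(s^{-1}z^{-1})z=s^{-1}$. So
$\A$ satisfies \eqref{IP}.

\emph{Step 3.} The passage from \eqref{IP} to alternativity is classical \cite{HP}, and
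we recall it. Let $L_x$ denote left multiplication by $x$. For $x\ne0,1$ put
$y=x^{-1}+(1-x)^{-1}$. Then
$L_y=L_x^{-1}+(1-L_x)^{-1}=(L_x-L_x^2)^{-1}$, so $L_x-L_x^2=L_{y^{-1}}$. Evaluating at
$1$ gives $y^{-1}=x-x^2$, and therefore $L_x^2=L_{x^2}$. Right multiplications are
treated in the same way. Thus $\A$ is alternative.

\emph{Step 4.} Let $N\ge4$ and $\alpha\beta\gamma\ne0$. Given $P\notin k$ and $z\ne0$,
take
\[
S=\beta(\gamma-\alpha P^{-1})^{-1}z,\qquad w=\beta^{-1}(P-1)S.
\]
Then $Q=1$ and $R=z$. By \eqref{EF}, $S'=Pz\neq0$ and $P'z=S\ne0$. Condition \eqref{E3}
with $i=3$ becomes $z^{-1}(P^{-1}\ell_3)=(z^{-1}P^{-1})\ell_3$ for arbitrary $\ell_3$.
This identity is trivial for scalar $P$, so $\A$ is associative.
\end{proof}

\subsection{The lattice Boussinesq system on alternative algebras}
The change of variables used in \cite{KK} turns \eqref{BSQ} into the system
\begin{equation}\label{lat}
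p_{01}=p_{10}-\delta q,\quad q_{01}=q_{10}+\delta,\quad r_{01}=r_{10}+q_{11}\delta,\quad
\delta=(a-b)(r_{11}-p-qq_{11})^{-1},
\end{equation}
where $p,q,r$ now take values in $\A$ and the indices denote lattice shifts.

\begin{corollary}
Let $\A$ be alternative, and prescribe $(p,q,r)$ at the vertices $000$, $100$, $110$,
$111$ of a cube with edge parameters $a,b,c$. The two ways of propagating these data
across three faces by \eqref{lat} give the same values at $001$ and $011$, whenever both
are defined.
\end{corollary}

\begin{proof}
Attach to each edge the values of $p,q$ at its initial vertex and of $q,r$ at its final
vertex. Then \eqref{lat} says that \eqref{BSQ} takes $x=(p,q,q_{10},r_{10})$ and
$y=(p_{10},q_{10},q_{11},r_{11})$ to $u=(p_{01},q_{01},q_{11},r_{11})$ and
$v=(p,q,q_{01},r_{01})$. The two propagations are the two sides of \eqref{YB}.
\end{proof}

\section{NLS type 3-simplex and reflection maps}
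The NLS Darboux matrix used in \cite{KR20b,KK} factorises as
\begin{equation}\label{K}
\K(x;a)=\begin{pmatrix}a+x_1x_2&x_1\\x_2&1\end{pmatrix}
=\begin{pmatrix}1&x_1\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\x_2&1\end{pmatrix},\qquad x=(x_1,x_2).
\end{equation}
A product of this shape makes sense in any group with root subgroups.

\subsection{Factorisation in root graded groups}
Let $\Phi=-\Phi$ be a finite set of nonzero vectors, called roots, in a
finite-dimensional real space $E$. We assume that $\alpha,\beta\in\Phi$ are proportional
only if $\beta=\pm\alpha$. No reflection symmetry is required. Let $G$ be a group with
subgroups $H$ and $U_\alpha$, $\alpha\in\Phi$, where $H$ normalises each $U_\alpha$. For
$f\in E^*$ put
\[
V_f=\langle U_\alpha:f(\alpha)>0\rangle,\qquad
L_f=\langle H,\ U_\alpha:f(\alpha)=0\rangle .
\]
We make two assumptions.
\begin{itemize}
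\item[(G1)] For $\beta\ne\pm\alpha$, the commutator $[U_\alpha,U_\beta]$ lies in the group
generated by the $U_\gamma$ with $\gamma\in\mathbb R_{>0}\alpha+\mathbb R_{>0}\beta$.
\item[(G2)] For every $f$, the multiplication map $V_f\times L_f\times V_{-f}\to G$ is
injective.
\end{itemize}
By (G1), $L_f$ normalises $V_f$ and $V_{-f}$. The hyperplanes $f(\alpha)=0$ cut $E^*$
into chambers. For $f$ in a chamber $C$ we have $L_f=H$, and we write $V_C=V_f$.

A \emph{gallery} is a sequence of chambers $C_0,\dots,C_M=-C_0$, each adjacent to the
next, which crosses every hyperplane once. It orders the roots positive on $C_0$ as
$\beta_1,\dots,\beta_M$. Put $P_j^\pm=V_{\pm C_j}$ and $U^\pm=P_0^\pm$, and put
$V_j^\pm=V_{\pm f}$ for a generic point $f$ of the wall between $C_{j-1}$ and $C_j$. Then
\begin{equation}\label{semi}
P_{j-1}^\pm=U_{\pm\beta_j}\ltimes V_j^\pm,\qquad
P_j^\pm=U_{\mp\beta_j}\ltimes V_j^\pm,\qquad
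U_{\mp\beta_j}\subset P_i^\pm\quad(i\ge j).
\end{equation}

A \emph{factor} of type $\beta$ with parameter $h\in H$ is an element $xhy$ with
$x\in U_\beta$ and $y\in U_{-\beta}$. It determines $x$ and $y$, by (G2). It is
\emph{regular} if it also lies in $U_{-\beta}HU_\beta$.

Fix a gallery and parameters $h_1,\dots,h_M\in H$. Let $X_j$ be the set of regular factors
of type $\beta_j$ with parameter $h_j$. Let $\Sigma_j$ be the set of elements of $G$ which
can be written as
\begin{equation}\label{Sig}
\sigma=p\,h_{j+1}\cdots h_M\,u=p'h'u',\qquad
p\in P_j^+,\ u\in U^-,\ p'\in P_j^-,\ h'\in H,\ u'\in U^+,
\end{equation}
in such a way that $p^{-1}p'\in P_i^+HP_i^-$ for all $i\ge j$.

\begin{lemma}\label{peel}
We have $\Sigma_M=\{1\}$ and $\Sigma_{j-1}=X_j\Sigma_j$ for $1\le j\le M$.
\end{lemma}

\begin{proof}
Since $P_M^\pm=U^\mp$, we have $1\in\Sigma_M\subset U^-\cap U^+H=\{1\}$. Now write
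$\beta=\beta_j$ and $h=h_{j+1}\cdots h_M$. The set $X_j$ consists of the elements
\begin{equation}\label{g}
g=x\rho=x'\rho',\qquad x\in U_\beta,\quad\rho\in h_jU_{-\beta},\quad
x'\in U_{-\beta},\quad\rho'\in HU_\beta .
\end{equation}
By \eqref{semi}, the sets $P_i^+HP_i^-$ with $i\ge j$ are stable under left multiplication
by $\rho^{\pm1}$ and right multiplication by $\rho'^{\pm1}$.

Let $g\in X_j$ and $\sigma\in\Sigma_j$. In \eqref{Sig} we may absorb the $U_{-\beta}$ part
of $p$ into $u$, and the $U_\beta$ part of $p'$ into $u'$. By \eqref{semi} this preserves
the conditions on $p^{-1}p'$. So we may assume that $p\in V_j^+$ and $p'\in V_j^-$. Then
\begin{equation}\label{gs}
\begin{aligned}
g\sigma&=(gp\rho^{-1})(\rho hu),& gp\rho^{-1}&\in xV_j^+,&\rho hu&\in h_jhU^-,\\
g\sigma&=(gp'\rho'^{-1})(\rho'h'u'),& gp'\rho'^{-1}&\in x'V_j^-,&\rho'h'u'&\in HU^+ .
\end{aligned}
\end{equation}
This is a representation \eqref{Sig} for the index $j-1$, in which $p^{-1}p'$ is replaced
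by $\rho\,p^{-1}p'\rho'^{-1}$. The conditions for $i\ge j$ therefore hold, and the one for
$i=j-1$ is automatic. Thus $g\sigma\in\Sigma_{j-1}$.

Conversely, let $\tau=ph_jhu=p'h'u'\in\Sigma_{j-1}$. Write $p=xv$ and $p'=x'v'$ with
$x\in U_\beta$, $v\in V_j^+$, $x'\in U_{-\beta}$ and $v'\in V_j^-$. The condition for
$i=j$ says that
\[
v^{-1}(x^{-1}x')v'\in V_j^+\,(U_{-\beta}HU_\beta)\,V_j^-.
\]
By (G2), $x^{-1}x'\in U_{-\beta}HU_\beta$. Hence $x^{-1}x'=\rho\rho'^{-1}$ with
$\rho,\rho'$ as in \eqref{g}, and $g=x\rho=x'\rho'$ belongs to $X_j$. Moreover,
\[
g^{-1}\tau=(\rho^{-1}v\rho)(\rho^{-1}h_jhu)=(\rho'^{-1}v'\rho')(\rho'^{-1}h'u').
\]
This is a representation \eqref{Sig} for the index $j$, in which $p^{-1}p'$ is replaced by
$\rho^{-1}p^{-1}p'\rho'$. Thus $g^{-1}\tau\in\Sigma_j$.
\end{proof}

\begin{lemma}\label{uniq}
Let $g_1\cdots g_M=\tilde g_1\cdots\tilde g_M$ be products of regular factors along two
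galleries starting at $C_0$. If their first $i$ roots and parameters agree, then so do
their first $i$ factors. The same holds with ``last'' in place of ``first''.
\end{lemma}

\begin{proof}
Apply \eqref{gs} with $j=1$. By (G2), the product determines the $U^+$ part of its
decomposition in $U^+HU^-$ and the $U^-$ part of its decomposition in $U^-HU^+$. By
\eqref{semi} it therefore determines $x$ and $x'$. Then $x^{-1}x'=\rho\rho'^{-1}$
determines $\rho\in U_{-\beta_1}h_1$, again by (G2). Thus $g_1=\tilde g_1$.

Cancel this factor, and append to both products the regular factor $1$ of type $-\beta_1$
with parameter $1$. We obtain equal products along two galleries from $C_1$ to $-C_1$,
and induction applies. For the last factors, take inverses: $g_j^{-1}$ is a regular factor
of type $-\beta_j$, and $C_M,\dots,C_0$ is a gallery.
\end{proof}

Now fix $C_0$ and pairwise commuting parameters $h_\beta\in H$, one for each positive
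root. Let $h$ be their product and put $\Omega=U^+hU^-\cap U^-HU^+$. An element
$g\in\Omega$ has unique decompositions $g=phu=p'h'u'$ as in \eqref{Sig} with $j=0$. For a
chamber $D$ we define
\[
\theta(g)=p^{-1}p',\qquad \Omega_D=\{g\in\Omega:\ \theta(g)\in V_DHV_{-D}\}.
\]
Suppose that the orders of two galleries differ by the reversal of a block of consecutive
roots, consisting of all the positive roots in a plane. The corresponding \emph{flip}
replaces the regular factors of this block by regular factors in the reverse order with
the same product, if such factors exist. Flips are our NLS type maps.

\begin{theorem}\label{main}
Let $G$ satisfy {\rm(G1)} and {\rm(G2)}.
\begin{enumerate}
\item[(i)] For every gallery, multiplication is a bijection from
$X_1\times\dots\times X_M$ onto $\bigcap_{j}\Omega_{C_j}$. In particular, flips are
well-defined partial bijections.
\item[(ii)] A composition of flips is defined at a regular tuple with product $g$ if and
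only if $g\in\Omega_D$ for every chamber $D$ of every gallery that occurs in it.
\item[(iii)] Two compositions of flips with the same initial and final galleries agree
wherever both are defined.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{peel} the image of multiplication is $\Sigma_0=\bigcap_j\Omega_{C_j}$, and
by Lemma \ref{uniq} multiplication is injective. This proves (i). Flips preserve the
product, so (i) implies (iii) and the necessity in (ii).

For sufficiency it is enough to consider one flip. By (i), $g$ has a regular factorisation
along the new gallery. By Lemma \ref{uniq}, its factors before and after the reversed block
are the old ones. Hence the two blocks have the same product, and the flip is defined.
\end{proof}

If $\Phi$ is the root system of a finite Coxeter group, galleries are reduced words of the
longest element and flips correspond to braid moves. Part (iii) then contains all the
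Zamolodchikov relations \cite{EW,Ku}. These include the tetrahedron equation ($A_3$), the
3D reflection equation ($B_3$ and $C_3$), and the $H_3$ and $F_4$ equations.

The following construction gives examples of every type. Let $G$ be a connected reductive
group over an algebraically closed field, with a fixed maximal torus. Let $\pi$ be a linear
map from the real span of its roots to $E$. Let $\Phi=-\Phi$ contain one vector from each
ray spanned by the nonzero image of a root. Let $U_\alpha$ be generated by the root
subgroups sent to the ray of $\alpha$, and let $H$ be generated by the torus and the root
subgroups sent to $0$.

\begin{corollary}\label{bir}
In this situation flips are birational maps of the products of the varieties
$U_\beta\times U_{-\beta}$. The relations of Theorem \ref{main}{\rm(iii)} are identities
of rational maps.
\end{corollary}

\begin{proof}
We use standard facts from \cite[\S14]{Bo}. Condition (G1) follows from Chevalley's
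commutator formula. The groups $V_{\pm f}$ are the unipotent radicals of opposite parabolic
subgroups with common Levi factor $L_f$, so the map in (G2) is an open immersion. Likewise
$U_{-\beta}HU_\beta$ is open in $\langle H,U_{\pm\beta}\rangle$. Hence regularity and the
conditions of Theorem \ref{main}(ii) are open. They hold at the tuple $(h_\beta)$, where
$\theta=1$. Finally, the proof of Lemma \ref{peel} recovers the factors from the product
by group operations and decompositions in these open cells, which are morphisms.
\end{proof}

For $\pi=\mathrm{id}$ over $\mathbb C$, the birationality of the factorisation is due to
Pickrell \cite{Pi}. Other choices of $\pi$ give root groups of higher dimension. They
include restriction to any subtorus, and the projections $D_6\to H_3$ and $E_8\to H_4$
\cite{MP}.

\subsection{The NLS map and the tetrahedron equation}
Define $T_{a,b,c}:(x,y,z)\mapsto(u,v,w)$, where $x,\dots,w\in\A^2$, by the system
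\begin{equation}\label{NLS}
\begin{aligned}
u_1c&=bx_1-y_1z_2,& av_1&=y_1-u_1z_1,& w_1&=z_1-u_2v_1,\\
cx_2&=u_2b-w_1v_2,& v_2&=y_2a+w_2x_2,& w_2&=z_2+y_2x_1,
\end{aligned}
\end{equation}
with invertible parameters $a,b,c$. Again every product has two factors. The system gives
$u_1,v_1,w_2,v_2$ directly, and $w_1$ in terms of $u_2$. The remaining equation is
\begin{equation}\label{u2}
u_2b+(u_2v_1)v_2=cx_2+z_1v_2 .
\end{equation}
For associative $\A$, let $\K_{ij}$ be the identity matrix with \eqref{K} inserted in rows
and columns $i,j$.

\begin{proposition}\label{lyb}
If $\A$ is associative and $ab=ba$, then \eqref{NLS} is equivalent to
\[
\K_{12}(u;a)\K_{13}(v;b)\K_{23}(w;c)=\K_{23}(z;c)\K_{13}(y;b)\K_{12}(x;a).
\]
In particular, on a division ring with central parameters, $T$ is the NLS map of
\cite{KK}.
\end{proposition}

\begin{proof}
The rows of the left-hand side are
\begin{gather*}
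\rho_3=(v_2,w_2,1),\qquad \rho_2=(u_2b-w_1v_2,c,0)+(u_2v_1+w_1)\rho_3,\\
\rho_1=(ab,0,0)+u_1\rho_2+av_1\rho_3 .
\end{gather*}
Those of the right-hand side are
\begin{gather*}
\rho_3'=\big(y_2a+(z_2+y_2x_1)x_2,\ z_2+y_2x_1,\ 1\big),\qquad
\rho_2'=c(x_2,1,0)+z_1\rho_3',\\
\rho_1'=(ba,0,0)+(bx_1-y_1z_2)(x_2,1,0)+y_1\rho_3' .
\end{gather*}
Comparing them from the bottom up gives exactly \eqref{NLS}.
\end{proof}

Label the six factors in \eqref{TE} by $12,13,23,14,24,34$. Call a pair $x$ with parameter
$a$ regular if $a+x_1x_2$ is invertible.

\begin{theorem}\label{tet}
\begin{enumerate}
\item[(i)] Let $\A$ be associative, and let $a_{ij}\in\A$, $1\le i<j\le4$, be invertible
with $a_{ij}a_{il}=a_{il}a_{ij}$. Then $T$, as a partial map on regular pairs, satisfies
\eqref{TE}. Both sides are defined at every regular tuple for which all principal
submatrices of $\theta(\K_{34}\K_{24}\K_{14}\K_{23}\K_{13}\K_{12})$ are invertible.
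\item[(ii)] If $T_{1,1,1}$ satisfies \eqref{TE} on a unital algebra $\A$, then $\A$ is
associative.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $G=GL_4(\A)$ and $\Phi=A_3$, with the elementary matrices as root groups and the
diagonal matrices as $H$. Condition (G1) is the usual commutator relation, and (G2) is the
uniqueness of block Gauss decomposition. Let $h_{ij}$ be diagonal, with $a_{ij}$ in
position $i$ and $1$ elsewhere. These matrices commute. The factors are the $\K_{ij}$, and
the two notions of regularity agree.

By Proposition \ref{lyb}, flips of three factors are given by $T$. Flips of two factors
only exchange commuting matrices. As in \cite{KR22}, both sides of \eqref{TE} lead from
the order $34,24,14,23,13,12$ to its reverse, so Theorem \ref{main} applies. A matrix
whose principal submatrices are all invertible has a Gauss decomposition for every
ordering of the indices, which gives the last assertion.

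(ii) If $x_2=y_2=z_2=0$, then $u_2=v_2=w_2=0$ and
$(u_1,v_1,w_1)=(x_1,y_1-x_1z_1,z_1)$. Take all second components zero and first components
$(x,0,z,0,0,t)$. The fourth output is $x(zt)$ on the left-hand side of \eqref{TE}, and
$(xz)t$ on the right-hand side.
\end{proof}

\subsection{An octonionic solution of the 3D reflection equation}
Let $k$ have characteristic zero, let $\A=\Oc$, and put $a=b=c=1$. The operators
$\Lambda u=(uv_1)v_2$ and $\Lambda'u=(u\bar v_2)\bar v_1$ satisfy
$\Lambda\Lambda'=\nn(v_1v_2)$ and $\Lambda+\Lambda'=\tr(v_1v_2)$. This follows from the
identity $(zx)\bar x=\nn(x)z$ and its linearisation. Hence
$(1+\Lambda)(1+\Lambda')=\nn(1+v_1v_2)$, and the solution of \eqref{u2} is
\begin{equation}\label{u2O}
u_2=\frac{f+(f\bar v_2)\bar v_1}{\nn(1+v_1v_2)},\qquad f=x_2+z_1v_2 .
\end{equation}
Thus $T$ is a rational map of the 48-dimensional space $\Oc^6$.

The boundary map $B:(x,\xi,y,\eta)\mapsto(u,\mu,v,\nu)$ acts on the 36-dimensional space
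$\Oc^2\times k^2\times\Oc^2\times k^2$. It is defined by the following successive formulae,
in which $d,\kappa,s$ are auxiliary quantities:
\begin{equation}\label{B}
\begin{aligned}
u_1&=x_1-\xi_1\bar y_2-\eta_2y_1,\qquad d=y_1-\eta_1u_1,\\
\mu_1&=\xi_1-\eta_2\nn(y_1)-\tr(u_1\bar y_1)+\eta_1\nn(u_1),\\
\nu_2&=\eta_2-\xi_1\nn(y_2)+\tr(y_2x_1)+\xi_2\nn(x_1),\\
v_2&=y_2+\xi_2\bar x_1+\nu_2x_2,\qquad \kappa=\xi_2+\tr(\bar x_2v_2)-\nu_2\nn(x_2),\\
\nu_1&=\frac{\eta_1(1+\mu_1\kappa)-\kappa\,\nn(d)-\tr(x_2d)+\mu_1\nn(x_2)}
{\nn(1+v_2d)+\mu_1\big(\xi_2-\nu_2\nn(x_2)-\eta_1\nn(v_2)\big)},\\
\mu_2&=\kappa+\nu_1\nn(v_2),\qquad s=x_2+\nu_1v_2,\\
u_2&=\frac{s+\mu_2\bar d}{1+\mu_1\mu_2},\qquad v_1=\frac{d-\mu_1\bar s}{1+\mu_1\mu_2}.
\end{aligned}
\end{equation}
Both $T$ and $B$ are defined at the origin and fix it.

Their Lax representation takes values in a group of type $E_7$, which we now recall. Since
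we are proving identities of rational maps, we may assume that $k$ is algebraically closed.
Use indices $p,q\in\{1,2,3,\bar1,\bar2,\bar3\}$, with $\bar{\bar p}=p$ and
$\varepsilon_{\bar p}=-\varepsilon_p$. Over an associative subalgebra of $\Oc$, consider
the $6\times6$ matrices
\begin{equation}\label{X}
X_{pq}(x)=x\mathrm E_{pq}\mp\bar x\mathrm E_{\bar q\bar p}\quad(q\ne p,\bar p),\qquad
X_{p\bar p}(\xi)=\xi\mathrm E_{p\bar p}\quad(\xi\in k).
\end{equation}
Here $\mathrm E_{pq}$ are matrix units, and the sign is $+$ when exactly one of $p,q$ is
barred. The matrix $X_{pq}$ has weight $\varepsilon_p-\varepsilon_q$, and these weights
form the root system $C_3$.

Let $\mathfrak g$ be the Tits--Kantor--Koecher algebra of the Jordan algebra $H_3(\Oc)$ of
Hermitian $3\times3$ matrices. We use the following known facts \cite[Ch.~VIII]{Ja},
\cite{BZ}. The Lie algebra $\mathfrak g$ is simple of type $E_7$ and is graded by $C_3$.
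Its root spaces consist of elements $X_{pq}(x)$, $x\in\Oc$, and $X_{p\bar p}(\xi)$,
$\xi\in k$, with the same identifications as in \eqref{X}. For two roots that are not
opposite, the bracket is given by the same formula as for the matrices \eqref{X}. The
reason for the last fact is Artin's theorem. Two octonions lie in a unital associative
subalgebra $\mathbb A$, and the two copies of $H_3(\mathbb A)$ in $\mathfrak g$ generate
the matrix Lie algebra, up to a central subspace of weight zero.

Put $e_{pq}(x)=\exp\operatorname{ad}X_{pq}(x)$, an element of the adjoint group $G$ of
$\mathfrak g$. By the Baker--Campbell--Hausdorff formula, for roots that are not opposite
these elements obey the commutation relations of the matrices $1+X_{pq}(x)$.
Corollary \ref{bir} applies to $G$ with $\Phi=C_3$. From now on we write
\[
\K_{pq}(x)=e_{pq}(x_1)e_{qp}(x_2).
\]
For distinct $i,j\in\{1,2,3\}$ we have
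\begin{equation}\label{conj}
\K_{j\bar\imath}(x_1,x_2)=\K_{i\bar\jmath}(\bar x_1,\bar x_2).
\end{equation}

\begin{proposition}\label{lax}
Let $p,q,r$ remain distinct when bars are removed, and let $1\le i<j\le3$. Then $T$ and $B$
satisfy, respectively,
\begin{align}
\K_{pq}(u)\K_{pr}(v)\K_{qr}(w)&=\K_{qr}(z)\K_{pr}(y)\K_{pq}(x),\label{LT}\\
\K_{ij}(u)\K_{i\bar\imath}(\mu)\K_{i\bar\jmath}(v)\K_{j\bar\jmath}(\nu)
&=\K_{j\bar\jmath}(\eta)\K_{i\bar\jmath}(y)\K_{i\bar\imath}(\xi)\K_{ij}(x).\label{LB}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{LT} we use $e_{pq}(x)e_{qr}(y)=e_{pr}(xy)e_{qr}(y)e_{pq}(x)$, which holds for
every ordering of $p,q,r$. All other pairs among these six root groups commute unless they
are opposite. The left-hand side of \eqref{LT} becomes
\[
e_{pq}(u_1)e_{pr}(v_1)e_{qr}(u_2v_1+w_1)\cdot e_{qp}(u_2-w_1v_2)e_{rp}(v_2)e_{rq}(w_2).
\]
With $u_1=x_1-y_1z_2$ and $w_2=z_2+y_2x_1$, the right-hand side becomes
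\begin{multline*}
e_{qr}(z_1)e_{pr}(y_1)e_{pq}(u_1)\cdot e_{rq}(w_2)e_{rp}(y_2)e_{qp}(x_2)\\
=e_{pq}(u_1)e_{pr}(y_1-u_1z_1)e_{qr}(z_1)\cdot e_{qp}(x_2)e_{rp}(y_2+w_2x_2)e_{rq}(w_2).
\end{multline*}
The two sides agree by \eqref{NLS}.

For \eqref{LB} we take $(i,j)=(1,2)$, the other cases being identical. Put
\[
\N^+(\xi,y,\eta)=e_{1\bar1}(\xi)e_{1\bar2}(y)e_{2\bar2}(\eta),\qquad
\N^-(\xi,y,\eta)=e_{\bar11}(\xi)e_{\bar21}(y)e_{\bar22}(\eta).
\]
The three factors in each product commute. The matrices \eqref{X} give
\begin{align*}
e_{12}(x)\N^+(\xi,y,\eta)e_{12}(-x)&=\N^+\big(\xi+\tr(x\bar y)+\eta\nn(x),\ y+\eta x,\ \eta\big),\\
e_{21}(x)\N^+(\xi,y,\eta)e_{21}(-x)&=\N^+\big(\xi,\ y+\xi\bar x,\ \eta+\tr(xy)+\xi\nn(x)\big),\\
e_{\bar11}(\xi)e_{1\bar2}(y)&=\N^+(0,y,-\xi\nn(y))\,e_{21}(-\xi\bar y)\,e_{\bar11}(\xi),\\
e_{\bar21}(y)e_{2\bar2}(\eta)&=e_{2\bar2}(\eta)\,e_{21}(-\eta y)\,\N^-(-\eta\nn(y),y,0),
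\end{align*}
and $e_{\bar11}$ commutes with $e_{2\bar2}$ and $e_{21}$. The full set of commutation
relations is invariant under conjugate transposition, which reverses products and sends
$e_{pq}(x)$ to $e_{qp}(\bar x)$.

Applying the fourth, third and second relations in turn, we bring the left-hand side of
\eqref{LB} to the form
\begin{multline}\label{left}
e_{12}(u_1)\,\N^+\big(\mu_1,\ v_1+\mu_1\bar u_2,\ \nu_1-\mu_2\nn(v_1)+\tr(u_2v_1)+\mu_1\nn(u_2)\big)\\
\cdot e_{21}(u_2-\mu_2\bar v_1-\nu_1v_2)\,\N^-\big(\mu_2-\nu_1\nn(v_2),\ v_2,\ \nu_2\big).
\end{multline}
With the quantities defined in \eqref{B}, the conjugate transpose of this calculation turns
the right-hand side into
\[
\N^+\big(\xi_1-\eta_2\nn(y_1),y_1,\eta_1\big)\,e_{12}(u_1)\cdot
\N^-\big(\xi_2,\ y_2+\xi_2\bar x_1,\ \nu_2\big)\,e_{21}(x_2).
\]
By the first relation and its conjugate transpose, this equals
\begin{equation}\label{right}
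e_{12}(u_1)\,\N^+(\mu_1,d,\eta_1)\cdot e_{21}(x_2)\,\N^-(\kappa,v_2,\nu_2).
\end{equation}

The last two lines of \eqref{B} give $\mu_2-\nu_1\nn(v_2)=\kappa$, $v_1+\mu_1\bar u_2=d$
and $u_2-\mu_2\bar v_1=s$. So it remains to compare the third arguments of $\N^+$ in
\eqref{left} and \eqref{right}. Substituting $u_2$ and $v_1$, we find
\[
-\mu_2\nn(v_1)+\tr(u_2v_1)+\mu_1\nn(u_2)
=\frac{\mu_2\nn(d)+\tr(sd)-\mu_1\nn(s)}{1+\mu_1\mu_2}.
\]
The required equality is therefore
\[
(1+\mu_1\mu_2)(\nu_1-\eta_1)+\mu_2\nn(d)+\tr(sd)-\mu_1\nn(s)=0 .
\]
Insert $\mu_2=\kappa+\nu_1\nn(v_2)$ and $s=x_2+\nu_1v_2$. The two terms
$\pm\mu_1\nn(v_2)\nu_1^2$ cancel. What remains is linear in $\nu_1$, and its solution is
the value in \eqref{B}.
\end{proof}

\begin{theorem}\label{refl}
Let $\Oc$ be an octonion algebra over a field of characteristic zero. The map
$T=T_{1,1,1}$ given by \eqref{NLS} and \eqref{u2O}, and the map $B$ given by \eqref{B}, are
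birational. They satisfy the 3D reflection equation \eqref{RE}, in which factors $3,7,9$
are $k^2$ and the others are $\Oc^2$. The map $T$ does not satisfy the tetrahedron
equation.
\end{theorem}

\begin{proof}
Assign to the factors $1,\dots,9$ the elements
\[
\K_{12},\ \K_{13},\ \K_{1\bar1},\ \K_{23},\ \K_{1\bar2},\ \K_{1\bar3},\ \K_{2\bar2},\
\K_{2\bar3},\ \K_{3\bar3}.
\]
This is the order of the gallery with reduced word $s_1s_2s_3s_1s_2s_1s_3s_2s_3$, for the
simple roots $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\varepsilon_3$,
$2\varepsilon_3$. We abbreviate a product of these elements by the string of their labels.

By \eqref{LT} and \eqref{conj}, the maps $T^{124}$, $T^{168}$, $T^{25\bar8}$,
$T^{4\bar5\bar6}$ turn a decreasing block into an increasing block with the same product.
The triples $(p,q,r)$ are $(1,2,3)$, $(1,2,\bar3)$, $(1,3,\bar2)$, $(2,3,\bar1)$. By
\eqref{LB} the same holds for $B^{1357}$, $B^{2369}$, $B^{4789}$. The pairs of factors
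$\{1,9\}$, $\{2,7\}$, $\{3,4\}$, $\{3,8\}$, $\{5,9\}$, $\{6,7\}$ commute. Using these
commutations between the steps, the left-hand side of \eqref{RE} acts as
\begin{multline*}
987654321\to987456321\to478956321\to478523691\\
\to472583691\to472531689\to421357689\to123456789,
\end{multline*}
and the right-hand side acts as
\begin{multline*}
987654321\to987653124\to986135724\to916835724\\
\to916325874\to123695874\to123654789\to123456789 .
\end{multline*}
Hence the two outputs have the same product $123456789$.

All the maps fix the origin, and regularity is an open condition that holds there. So on a
Zariski neighbourhood of the origin all the factors that occur are regular. On this
neighbourhood the outputs coincide by Theorem \ref{main}(i), which proves \eqref{RE}. On
the same neighbourhood $T$ and $B$ coincide with flips, so they are birational by
Corollary \ref{bir}. The last assertion follows from Theorem \ref{tet}(ii).
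\end{proof}

\section{Conclusions}
The two theorems of \cite{KK} depend on associativity in different ways. The Boussinesq map
needs only an alternative algebra, and among division algebras this condition is exact.
The Gelfand--Dikii maps of higher order and the tetrahedron equation for the NLS map do
need associativity. The factorisation behind the NLS map, however, exists for every root
system. In type $C_3$ it gives an explicit octonionic solution of the 3D reflection
equation.

We leave the following problems open.
\begin{itemize}
\item Extend Theorem \ref{nec} to algebras with zero divisors.
\item Construct solutions of the octonionic lattice system \eqref{lat}, and decide whether
its periodic reductions are Liouville integrable.
\item Find closed formulae for the flips of type $G_2$ with coordinates in a cubic Jordan
algebra.
\item Quantise the pair $(T,B)$.
\end{itemize}

\begin{thebibliography}{99}
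\bibitem{BZ} G. Benkart and E. Zelmanov, Lie algebras graded by finite root systems and
intersection matrix algebras, Invent. Math. 126 (1996) 1--45.
\bibitem{BR} A. Berenstein and V. Retakh, Noncommutative double Bruhat cells and their
factorizations, Int. Math. Res. Not. (2005) 477--516.
\bibitem{Bo} A. Borel, Linear Algebraic Groups, 2nd ed., Springer (1991).
\bibitem{Do} A. Doliwa, Non-commutative rational Yang--Baxter maps, Lett. Math. Phys. 104
(2014) 299--309.
\bibitem{DK} A. Doliwa and R.M. Kashaev, Non-commutative bi-rational maps satisfying
Zamolodchikov equation, and Desargues lattices, J. Math. Phys. 61 (2020) 092704.
\bibitem{EW} B. Elias and G. Williamson, Diagrammatics for Coxeter groups and their braid
groups, Quantum Topol. 8 (2017) 413--457.
\bibitem{Fa} J.R. Faulkner, Groups with Steinberg relations and coordinatization of
polygonal geometries, Mem. Amer. Math. Soc. no. 185 (1977).
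\bibitem{FZ} S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity,
J. Amer. Math. Soc. 12 (1999) 335--380.
\bibitem{GKNW} Z. Greenberg, D. Kaufman, M. Niemeyer and A. Wienhard, Noncommutative
polygonal cluster algebras, preprint (2024).
\bibitem{GW} O. Guichard and A. Wienhard, Generalizing Lusztig's total positivity,
arXiv:2208.10114.
\bibitem{HP} D.R. Hughes and F.C. Piper, Projective Planes, Springer (1973).
\bibitem{IK} A.P. Isaev and P.P. Kulish, Tetrahedron reflection equations, Mod. Phys.
Lett. A 12 (1997) 427--437.
\bibitem{Ja} N. Jacobson, Structure and Representations of Jordan Algebras, Amer. Math.
Soc. (1968).
\bibitem{Kas} P. Kassotakis, Non-Abelian hierarchies of compatible maps, associated
integrable difference systems and Yang--Baxter maps, Nonlinearity 36 (2023) 2514.
\bibitem{KR20a} S. Konstantinou-Rizos, On the 3D consistency of a Grassmann extended
lattice Boussinesq system, Nucl. Phys. B 951 (2020) 114878.
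\bibitem{KR20b} S. Konstantinou-Rizos, Nonlinear Schr\"odinger type tetrahedron maps,
Nucl. Phys. B 960 (2020) 115207.
\bibitem{KR22} S. Konstantinou-Rizos, Noncommutative solutions to Zamolodchikov's
tetrahedron equation and matrix six-factorisation problems, Physica D 440 (2022) 133466.
\bibitem{KR25} S. Konstantinou-Rizos, From NLS type matrix refactorisation problems to
set-theoretical solutions of the 2- and 3-simplex equations, arXiv:2504.21094.
\bibitem{KR26} S. Konstantinou-Rizos, Noncommutative NLS systems: Darboux--B\"acklund
transformations and integrable discretisations, arXiv:2606.10037.
\bibitem{KK} S. Konstantinou-Rizos and A.A. Kutuzova, Noncommutative Boussinesq and NLS
type 2- and 3-simplex maps, arXiv:2501.12462.
\bibitem{Kor} I.G. Korepanov, Algebraic integrable dynamical systems, $2+1$-dimensional
models in wholly discrete space-time, and inhomogeneous models in 2-dimensional
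statistical physics, arXiv:solv-int/9506003.
\bibitem{Ku} A. Kuniba, Quantum Groups in Three-Dimensional Integrability, Springer (2022).
\bibitem{KO} A. Kuniba and M. Okado, Tetrahedron and 3D reflection equations from
quantized algebra of functions, J. Phys. A 45 (2012) 465206.
\bibitem{MP} R.V. Moody and J. Patera, Quasicrystals and icosians, J. Phys. A 26 (1993)
2829--2853.
\bibitem{NPCQ} F.W. Nijhoff, V.G. Papageorgiou, H.W. Capel and G.R.W. Quispel, The lattice
Gel'fand--Dikii hierarchy, Inverse Problems 8 (1992) 597--621.
\bibitem{Os} J.M. Osborn, Loops with the weak inverse property, Pacific J. Math. 10 (1960)
295--304.
\bibitem{PT} V.G. Papageorgiou and A.G. Tongas, Yang--Baxter maps and multi-field
integrable lattice equations, J. Phys. A 40 (2007) 12677.
\bibitem{Pi} D. Pickrell, Complex groups and root subgroup factorization,
arXiv:1707.07758.
\bibitem{Sch} R.D. Schafer, An Introduction to Nonassociative Algebras, Academic Press
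(1966).
\bibitem{Sv} S.I. Svinolupov, Generalized Schr\"odinger equations and Jordan pairs,
Commun. Math. Phys. 143 (1992) 559--575.
\bibitem{Wi} T. Wiedemann, Root graded groups, arXiv:2404.02042.
\bibitem{Yo} A. Yoneyama, Boundary from bulk integrability in three dimensions: 3D
reflection maps from tetrahedron maps, arXiv:2103.01105.
\end{thebibliography}
\end{document}
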